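# Cohomology of Extensions of Supernatural Vector Bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erman and Sam asked for a description of the polytope of cohomology tables of extensions of two supernatural vector bundles on projective space. We show that for individual bundles the answer cannot be read from their tables. The ranks of the homomorphisms between any two representations of an acyclic quiver can be encoded in such extensions, already on the plane. The set of tables up to multiples need not be a polytope, even after closure, and linear feasibility questions about it are undecidable.

When the bundles may vary with their tables fixed up to a multiple, we obtain positive results. We determine the smallest table of an extension of any two sums of supernatural bundles. We also determine the whole polytope when the connecting maps lie in one row and a discriminant condition holds.

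## Introduction

We work on $\mathbb P^n$ over an algebraically closed field $K$ of any characteristic. The *cohomology table* of a vector bundle $\mathcal E$ is $\gamma(\mathcal E)=(h^i\mathcal E(j))_{i,j}$. Given an exact sequence
$$0\to\mathcal A\to\mathcal E\to\mathcal B\to0,$$
the table of $\mathcal E$ is determined by those of $\mathcal A$ and $\mathcal B$ and by the ranks of the connecting maps
$$\delta_{i,j}:H^i\mathcal B(j)\to H^{i+1}\mathcal A(j).$$
Conversely, the three tables determine these ranks.

A bundle $\mathcal A$ is *supernatural*, with *root sequence* $f=(f_1>\dots>f_n)\in\mathbb Z^n$, if the cohomology of $\mathcal A(j)$ is concentrated in degree $\#\{k: f_k>j\}$ and has dimension
$$h_{\mathcal A}(j)=\frac{\operatorname{rank}\mathcal A}{n!}\prod_k|j-f_k|.$$
Eisenbud and Schreyer [ES] proved that the table of every vector bundle is a positive rational combination of supernatural tables.

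Erman and Sam [ErS, Problem 4.3] ask for a description of the polytope of possible tables of $\mathcal E$. They ask first for supernatural $\mathcal A$ and $\mathcal B$, and then for arbitrary bundles in terms of the decompositions of their tables. The problem has two readings: one may fix the bundles, or only their tables. We settle the first in the negative and solve part of the second.

### Extensions of Given Bundles

Write $\Sigma_m(\mathcal A,\mathcal B)$ for the set of tables $\gamma(\mathcal E)/m$, where $\mathcal E$ is an extension of $\mathcal B^m$ by $\mathcal A^m$. The union $\Sigma(\mathcal A,\mathcal B)$ of these sets is bounded, finite-dimensional, and closed under rational convex combinations.

For representations $M,N$ of a quiver with vertices $1,\dots,k$, set
$$R_m(M,N)=\{\tfrac1m(\operatorname{rank}\psi_1,\dots,\operatorname{rank}\psi_k):\psi\in\operatorname{Hom}(M^m,N^m)\}.$$

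**Theorem 0.1.** *Let $n\ge2$, and let $M,N$ be nonzero finite-dimensional representations of a finite acyclic quiver $\Gamma$. There are supernatural bundles $\mathcal A,\mathcal B$ on $\mathbb P^n$ and an injective affine map that carries $R_m(M,N)$ onto $\Sigma_m(\mathcal A,\mathcal B)$ for every $m$. The tables of $\mathcal A$ and $\mathcal B$, and the affine map, depend only on $n$, $\Gamma$ and the dimension vectors of $M$ and $N$.*

**Corollary 0.2.** *Let $n\geq2$. The following statements hold for supernatural bundles on $\mathbb P^n$.*

1. *The tables of $\mathcal A$ and $\mathcal B$ do not determine the dimension of the convex hull of $\Sigma_1(\mathcal A,\mathcal B)$, or of $\Sigma(\mathcal A,\mathcal B)$.*
2. *The closure of $\Sigma(\mathcal A,\mathcal B)$ need not be a polytope.*
3. *For $K=\overline{\mathbb Q}$, no algorithm decides, given $\mathcal A$, $\mathcal B$ and a finite system of rational linear equations and strict inequalities, whether the system has a solution in $\Sigma(\mathcal A,\mathcal B)$.*

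### Extensions with Given Tables

Let $\mathcal A,\mathcal B$ be supernatural with root sequences $f,g$ respectively. We call the pair *admissible* if
$$g_k\ge f_{k+1}\qquad\text{for }1\le k<n.$$

**Theorem 0.3.** *Let $\mathcal A=\bigoplus\mathcal A_s$ and $\mathcal B=\bigoplus\mathcal B_t$ be sums of supernatural bundles. Let $\Phi_{i,j}$ be the maximum of $\sum w_{st}$ over the non-negative arrays $w$, supported on the admissible pairs, such that*
$$\sum_t w_{st}\le h^{i+1}\mathcal A_s(j),\qquad \sum_s w_{st}\le h^i\mathcal B_t(j).$$

1. *Every extension of $\mathcal B$ by $\mathcal A$ satisfies $\operatorname{rank}\delta_{i,j}\le\Phi_{i,j}$.*
2. *For some $c>0$ there are supernatural bundles with tables $c\gamma(\mathcal A_s)$ and $c\gamma(\mathcal B_t)$, and an extension of their sums, with $\operatorname{rank}\delta_{i,j}=c\,\Phi_{i,j}$ for all $i,j$ at once.*

For a single pair this gives a dichotomy. If the pair is not admissible, all connecting maps vanish. If it is admissible, they can all have maximal rank simultaneously.

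For a single admissible pair, let $J$ be the set of twists $j$ for which some $\delta_{i,j}$ has nonzero source and target. Suppose that $J$ is a nonempty set of consecutive integers. Then $i$ is constant on $J$, and an extension has a *rank function* $r(j)=\operatorname{rank}\delta_{i,j}$. Set
$$u=h_{\mathcal B},\qquad v=h_{\mathcal A},\qquad y_j=u(j)/v(j).$$
We will see that $y_j$ is strictly increasing on $J$. Hence for each interior point $j$ of $J$ there are unique positive numbers $\sigma_j,\tau_j$ such that both $h=u$ and $h=v$ satisfy
$$h(j+1)-\sigma_jh(j)+\tau_jh(j-1)=0.\tag{1}$$

**Theorem 0.4.** *Suppose in addition that $\sigma_j^2\ge4\tau_j$ at every interior point of $J$. Consider all extensions of a bundle with table $c\gamma(\mathcal B)$ by a bundle with table $c\gamma(\mathcal A)$, for all $c>0$. Their rank functions, divided by $c$, are exactly the functions*
$$r(l)=\sum_{j\in J}c_j\min\{u(l),\,y_jv(l)\},\qquad c_j\in\mathbb Q_{\ge0},\quad \sum c_j\le1,\quad\sum c_jy_j\le1.$$

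For $n\ge2$ the hypotheses hold for any $g$ and any $f_1>g_1+1$, once $f_2$ is sufficiently negative (Example 3.3). We do not determine the whole polytope for arbitrary pairs of root sequences.

### Earlier Work

Erman and Sam discuss an example on $\mathbb P^1$. Anghel and Chindea [AC, Theorem C] give a necessary condition in general: the Boij–Söderberg polygon of $\mathcal E$ lies below that of $\mathcal A\oplus\mathcal B$.

Berkesch, Erman, Kummini and Sam [BEKS] showed that the termwise order on root sequences detects the existence of nonzero maps between supernatural sheaves. Admissibility is the analogue for connecting maps. Our construction follows theirs and that of [ES] in pushing line bundles forward from a product.

### The Structure of This Paper

In §1 we use pure complexes to bound the connecting maps. In §2 we construct extensions that attain the bounds, proving Theorem 0.3. Theorem 0.4 is proved in §3. Theorem 0.1 is deduced from Theorem 0.3 in §4, and Corollary 0.2 is proved in §5.

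## 1. Pure Complexes and the Vanishing of Connecting Maps

We use three results of [ES].

**(P)** For integers $t_1<\dots<t_{n+2}$ there is an exact *pure complex*
$$0\to\mathcal O(t_1)^{\beta_1}\to\dots\to\mathcal O(t_{n+2})^{\beta_{n+2}}\to0,$$
with $\beta_p>0$ proportional to $\prod_{q\ne p}|t_p-t_q|^{-1}$. This is [ES, Theorem 5.1] together with the Herzog–Kühl formula.

**(S)** Let $\pi:(\mathbb P^1)^n\to\mathbb P^n$ be multiplication of binary linear forms. For distinct integers $z_1,\dots,z_n$, the bundle $\pi_*\mathcal O(-z_1-1,\dots,-z_n-1)$ is supernatural of rank $n!$, with roots $z_k$. This is the construction of [ES, §6], and follows from the Künneth formula.

**(D)** A nonzero vector bundle having $n$ twists without cohomology is supernatural. Indeed, every supernatural table in its decomposition [ES, Theorem 0.5] must have these roots.

Tensoring a pure complex with a bundle $\mathcal X$ gives a spectral sequence
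$$E_1^{p,q}=H^q\mathcal X(t_p)^{\beta_p}\Longrightarrow0.$$
This is the device behind the pairing of [ES].

**Proposition 1.1.** *If supernatural bundles $\mathcal A,\mathcal B$ have an extension with a nonzero connecting map, then the pair is admissible.*

*Proof.* Suppose that $\delta_{i,j}\ne0$. Exactly $i$ roots of $\mathcal B$ and $i+1$ roots of $\mathcal A$ exceed $j$. Suppose also that $g_k<f_{k+1}$. Dualizing the extension and applying Serre duality replaces $(i,k)$ by $(n-1-i,n-k)$, so we may assume $k\le i$.

Take a pure complex with the $n+2$ twists
$$f_n<\dots<f_{i+2}<j<g_i<\dots<g_k<f_{k+1}<\dots<f_1.$$
The class $\mathcal B\to\mathcal A[1]$ induces a map of spectral sequences. Let $x$ be an element of the column with twist $j$ for $\mathcal B$.

The next $i-k+1$ columns for $\mathcal B$ vanish. Thus $x$, and hence $\delta x$, is a cycle for the first $i-k+1$ differentials. All columns for $\mathcal A$ beyond these vanish, so $\delta x$ is a permanent cycle. The columns for $\mathcal A$ preceding $j$ vanish too, so its column contains no nonzero boundary. The abutment is zero, so $\delta x=0$ for every $x$, a contradiction. ∎

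*Proof of Theorem 0.3 (1).* The map $\delta_{i,j}$ is a block matrix whose blocks are the connecting maps of the components of the extension class. By Proposition 1.1 only the admissible blocks can be nonzero. Its rank is therefore at most the total size of any set of block rows and block columns that covers the admissible blocks. By the max-flow min-cut theorem, the least such size is $\Phi_{i,j}$. ∎

**Lemma 1.2.** *Let $\mathcal X$ be supernatural, with no root in $[j,j']$, where $j<j'$. Fix a rational number $\theta>0$. If $a/b=\theta$ and $b$ is sufficiently divisible, then a general map $\mathcal O(j)^a\to\mathcal O(j')^b$ induces a map $H^*\mathcal X(j)^a\to H^*\mathcal X(j')^b$ of maximal rank.*

*Proof.* Use the pure complex whose twists are $j$, $j'$ and the roots of $\mathcal X$. Its spectral sequence has just two nonzero columns, and they are adjacent. We get an isomorphism with $a/b=h_{\mathcal X}(j')/h_{\mathcal X}(j)$. For another ratio, take a sum of copies of this map and discard summands of the source or of the target. Maximal rank is an open condition. ∎

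## 2. The Existence of Extensions of Maximal Rank

We use the theorem on non-commutative rank [FR], [IQS]. For a linear space $\mathcal H\subset\operatorname{Hom}(U,V)$, set
$$\rho(\mathcal H)=\min_{W\subset U}\bigl(\operatorname{codim}W+\dim\mathcal HW\bigr).\tag{2}$$
The theorem says that, for all sufficiently divisible $m$, a general element of $\mathcal H\otimes\operatorname{Mat}_m(K)$ has rank $m\rho(\mathcal H)$.

*Proof of Theorem 0.3 (2).* To root sequences $f,g$ we associate the line bundles
$$L_f=\mathcal O(-f_2-1,\dots,-f_n-1,-f_1-1),\qquad L'_g=\mathcal O(-g_1-1,\dots,-g_n-1)$$
on $(\mathbb P^1)^n$. Note the cyclic shift in $L_f$. Let $L$ contain $\operatorname{rank}\mathcal A_s$ copies of the appropriate $L_f$ for each $s$, and define $L'$ from the $\mathcal B_t$ in the same way. By (S), their direct images have $n!$ times the required tables.

For an admissible pair, $\operatorname{Ext}^1(L'_g,L_f)$ contains
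$$\bigotimes_{k<n}H^0\mathcal O(g_k-f_{k+1})\ \otimes\ H^1\mathcal O(g_n-f_1).$$
Let $H\subset\operatorname{Ext}^1(L',L)$ be the sum of these spaces. Fix $i,j$, and let $\mathcal H$ be the image of $H$ in $\operatorname{Hom}(U,V)$, where
$$U=H^iL'(j,\dots,j),\qquad V=H^{i+1}L(j,\dots,j).$$
We will show that $\rho(\mathcal H)\ge n!\,\Phi_{i,j}$.

The spaces $H,U,V$ have bases of Laurent monomials. A monomial of $H$ sends a monomial of $U$ to zero or, up to sign, to a monomial of $V$. Joining the monomials related in this way defines a bipartite graph.

Consider an admissible pair of summands that contribute to $U$ and $V$. We claim that the edges between them carry a probability distribution whose two marginals are uniform. A product of such distributions is another, so it suffices to treat each factor $\mathbb P^1$.

* If $i<k<n$, the map is multiplication between spaces of binary forms, of dimensions $p=j-g_k\le q=j-f_{k+1}$. Number the monomials from zero. Then $a$ is joined to $b$ exactly when $0\le b-a\le q-p$. Give $(a,b)$ the length of $[a/p,(a+1)/p]\cap[b/q,(b+1)/q]$. Positive length implies $b\ge a$ and $q-1-b\ge p-1-a$, so this distribution is supported on the edges.
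* If $k\le i$, the map is the Serre dual of a map of the preceding kind.
* If $k=n$, the map goes from $H^0\mathcal O(j-g_n-1)$ to $H^1\mathcal O(j-f_1-1)$. It is an arbitrary Hankel matrix, so every pair of monomials is joined.

This proves the claim. Spreading an optimal array $n!\,w$ evenly over the copies of the line bundles, and then according to these distributions, gives a fractional matching of weight $n!\,\Phi_{i,j}$.

The function minimized in (2) is submodular, so the sum of two minimizers is a minimizer. The largest minimizer $W$ is therefore invariant under the torus that scales the coordinates and the individual summands of $L'$. The monomials of $U$ have distinct characters, so $W$ is spanned by monomials, and $\mathcal HW$ is spanned by their neighbors. These neighbors, together with the monomials of $U$ outside $W$, form a vertex cover of size $\rho(\mathcal H)$. A vertex cover has size at least the weight of any fractional matching. Thus $\rho(\mathcal H)\ge n!\,\Phi_{i,j}$.

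Only finitely many $\Phi_{i,j}$ are nonzero. For suitable $m$, a general class in $H\otimes\operatorname{Mat}_m(K)$ therefore has connecting maps of rank at least $m\,n!\,\Phi_{i,j}$ for all $i,j$. Push the extension forward by $\pi$. Part (1) gives equality, with $c=m\,n!$. ∎

## 3. Concavity of the Rank Function

To compare three consecutive ranks we need a three-term complex that is nearly exact on the cohomology of both bundles. Its construction involves roots that are not integers, so we first refine the scale.

Let $\nu:\mathbb P^n\to\mathbb P^n$ raise the coordinates to the $N$-th power. Let $\mathcal U$ be supernatural with roots $-N,\dots,-nN$. Then $\nu_*\mathcal U$ has no cohomology in the twists $-1,\dots,-n$, so it is trivial by Beilinson's theorem. Call its rank $\mu$. Set
$$\mathcal X_N=\nu^*\mathcal X\otimes\mathcal U.$$
This is an exact functor on bundles, and $H^*\mathcal X_N(Nl)=H^*\mathcal X(l)^\mu$ naturally. If $\mathcal X$ is supernatural with Hilbert polynomial $P$, then by (D) so is $\mathcal X_N$, with Hilbert polynomial $\mu P(x/N)$.

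**Lemma 3.1.** *Let $\mathcal X$ be supernatural with no root in $[j-1,j+1]$, and write $h=h_{\mathcal X}$. Suppose that $\theta_1,\theta_2>0$ satisfy*
$$h(j+1)-(\theta_1+\theta_2)h(j)+\theta_1\theta_2h(j-1)=0.$$
*Fix $\epsilon>0$. Take $N$ sufficiently large, and then $b$ sufficiently large. For general two-term complexes*
$$G_k:\ \mathcal O(-N)^{\lfloor\theta_kb\rfloor}\to\mathcal O^b\qquad(k=1,2),$$
*the total hypercohomology of $\mathcal X_N(N(j+1))\otimes G_1\otimes G_2$ has dimension at most $\epsilon\mu b^2$.*

*Proof.* It suffices to find, for all large $N$, complexes $G_k:\mathcal O(-N)^{a_k}\to\mathcal O^{b_k}$ for which the numbers $|a_k/b_k-\theta_k|$, and the total hypercohomology divided by $\mu b_1b_2$, are as small as we please. We can then take direct sums, pad with a small proportion of summands having zero differential, and apply semicontinuity.

Choose a general rational $\theta$ close to $\theta_1$, and put
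$$Q(x)=P(x)-\theta P(x-1).$$
After common factors are removed, the roots of $P(x)$ and $P(x-1)$ strictly interlace. Hence $Q$ has $n$ distinct real roots $z_1,\dots,z_n$.

The ratio $P(x)/P(x-1)$ is strictly decreasing on $[j,j+1]$. The hypothesis reads
$$h(j+1)-\theta_1h(j)=\theta_2\bigl(h(j)-\theta_1h(j-1)\bigr),$$
and the two sides cannot both vanish. Thus $Q(j+1)/Q(j)$ is close to $\theta_2>0$. By monotonicity of the ratio, $Q$ has no root in $[j,j+1]$.

Put $l_k=\lfloor Nz_k\rfloor$. Choose $G_1$ general, with $a_1/b_1=\theta$ and $b_1$ sufficiently divisible. We claim that $\mathcal X_N(l_k)\otimes G_1$ has total hypercohomology of dimension at most
$$\mu b_1|Q(l_k/N)|.\tag{3}$$
If $\mathcal X_N$ has no root in $[l_k-N,l_k]$, this follows from Lemma 1.2. Otherwise $P(l_k/N)P(l_k/N-1)\le0$, and (3) is the sum of the dimensions of the cohomology of the two terms.

Now take a pure complex with twists $l_1,\dots,l_n,Nj,N(j+1)$. For large $N$ these are distinct, and the last two are adjacent in increasing order. Let $G_2(N(j+1))$ be the corresponding two-term part. By (P), as $N\to\infty$ the ratio $a_2/b_2$ tends to $Q(j+1)/Q(j)$, and the other ranks are $O(b_2)$.

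The tensor product of the whole pure complex with $\mathcal X_N\otimes G_1$ is exact. The hypercohomology of its two-term part is therefore bounded by the sum of that of the remaining terms. By (3), this sum is $O(\mu b_1b_2/N)$. ∎

We return to the notation of Theorem 0.4. Up to a positive constant,
$$y_j=\frac{j-g_n}{f_1-j}\prod_{k<n}\frac{|j-g_k|}{|j-f_{k+1}|}.$$
On $J$ the first factor is strictly increasing, and the others are nondecreasing by admissibility. Thus $y_j$ is strictly increasing, as asserted in the Introduction.

**Proposition 3.2.** *Let $r$ be the rank function of an extension. Then $r/v$ is nondecreasing and $r/u$ is nonincreasing on $J$. If $j$ is an interior point of $J$ and $\sigma_j^2\ge4\tau_j$, then*
$$r(j+1)-\sigma_jr(j)+\tau_jr(j-1)\le0.$$

*Proof.* Connecting maps commute with multiplication by matrices of forms. A matrix that acts injectively on $H^{i+1}\mathcal A(j)$ therefore acts injectively on the image of $\delta_{i,j}$. Lemma 1.2 gives $r(j)/v(j)\le r(j+1)/v(j+1)$. Likewise, a matrix that acts surjectively on the cohomology of $\mathcal B$ acts surjectively on the images, which gives the assertion about $r/u$.

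For the last assertion, let $\theta_1,\theta_2>0$ be the roots of $x^2-\sigma_jx+\tau_j$. By (1), Lemma 3.1 applies to both $\mathcal A$ and $\mathcal B$. Choose $N,b,G_1,G_2$ that work for both.

For each bundle the hypercohomology is computed by a three-term complex of vector spaces. The refined extension maps the complex for $\mathcal B_N$ to the complex for $\mathcal A_N$. With $a_k=\lfloor\theta_kb\rfloor$, the image is a complex with terms of dimensions
$$\mu a_1a_2\,r(j-1),\qquad \mu b(a_1+a_2)\,r(j),\qquad \mu b^2\,r(j+1).$$
It is a subcomplex of the complex for $\mathcal A_N$, so its first map has kernel of dimension at most $\epsilon\mu b^2$. It is a quotient of the complex for $\mathcal B_N$, so its second map has cokernel of dimension at most $\epsilon\mu b^2$. The middle dimension is therefore at least the sum of the outer ones minus $2\epsilon\mu b^2$. Divide by $\mu b^2$, and let $b\to\infty$ and $\epsilon\to0$. ∎

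*Proof of Theorem 0.4.* Let $r$ be a normalized rank function. Let $\varphi$ be the piecewise linear function through $(0,0)$ and the points $(y_j,r(j)/v(j))$, continued as a constant after the last point.

By (1), the last inequality of Proposition 3.2 says that $\varphi$ is concave at each interior $y_j$. The two monotonicity statements give concavity at the first and last $y_j$. Hence
$$\varphi(y)=\sum_{j\in J} c_j\min\{y,y_j\}$$
with rational $c_j\ge0$. Its initial slope $\sum c_j$ is at most $1$ because $r\le u$. Its final value $\sum c_jy_j$ is at most $1$ because $r\le v$. Multiplying by $v$ gives the stated form of $r$.

Conversely, suppose that the $c_j$ are given. After clearing denominators, Theorem 0.3 provides for each $c_j>0$ an extension with connecting maps of maximal rank, whose outer terms have tables $c_jy_j\gamma(\mathcal A)$ and $c_j\gamma(\mathcal B)$. Take the direct sum of these extensions and a split extension that supplies the rest of the two tables. ∎

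**Example 3.3.** Let $n\ge2$, and fix $g$ and $f_1>g_1+1$. If $f_2<g_n$, then the pair is admissible and $J=\{g_1+1,\dots,f_1-1\}$.

As $f_2\to-\infty$, the function $v$ becomes proportional to $f_1-j$. In the limit, (1) for $v$ gives
$$\sigma_j-2=(\tau_j-1)\frac{v(j-1)}{v(j)},$$
and (1) for $u$ then gives
$$u(j+1)-2u(j)+u(j-1)=(\tau_j-1)\Bigl(u(j)\frac{v(j-1)}{v(j)}-u(j-1)\Bigr).$$
The left side and the last factor are positive, so $\tau_j>1$. It follows that $\sigma_j>1+\tau_j\geq2\sqrt{\tau_j}$. Thus Theorem 0.4 applies whenever $f_2$ is sufficiently negative.

## 4. From Representations of Quivers to Supernatural Bundles

Assume $n\ge2$. A *Kronecker module* $X$ consists of finite-dimensional spaces $X_0,X_1$ and $n+1$ linear maps $X_0\to X_1$. It defines a linear complex
$$\mathcal K(X):\quad X_0\otimes\mathcal O\to X_1\otimes\mathcal O(1)$$
in degrees $0,1$. Since $\mathcal O,\mathcal O(1)$ is a strong exceptional pair, the morphisms $\mathcal K(X)\to\mathcal K(Y)$ in the derived category are exactly the homomorphisms $X\to Y$.

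Fix $a\ge0$ and $b>n+1$, and consider the admissible root sequences
$$f=(a,-2,\dots,-n),\qquad g=(-2,\dots,-n,-b).\tag{4}$$
By Beilinson's theorem, applied after twisting by $-1$, supernatural bundles with these roots have the form $\mathcal A=\mathcal K(A)$ and $\mathcal B=\mathcal K(B)[1]$. Consequently
$$\operatorname{Ext}^1(\mathcal B,\mathcal A)=\operatorname{Hom}(B,A).\tag{5}$$
The connecting maps in the twists $-n-1$ and $-1$ are, up to sign, the two components of the homomorphism.

Call a dimension vector $(p,q)$ *balanced* if $p,q>0$ and both $p/q$ and $q/p$ are at most $1.01$. Such a vector lies in the interior of the fundamental region. By Kac's theorem [K], a general module of that dimension has endomorphism ring $K$. We also need the following dimension count, of the kind used by Schofield [S].

**Lemma 4.1.** *If $(X,Y)$ is a general pair of Kronecker modules with balanced dimension vectors, then $\operatorname{Hom}(X,Y)=0$.*

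*Proof.* We may ignore all but three of the maps. Let the dimension vectors be $(p,q)$ and $(p',q')$. Suppose that a general pair has a homomorphism with ranks $(x,y)\ne(0,0)$.

Counting parameters for its image, for its kernel, and for the homomorphism itself gives
$$\begin{aligned}
D_1&:=x(p'-x)-(3x-y)(q'-y)\ge0,\\
D_2&:=y(q-y)-(3y-x)(p-x)\ge0,\\
D_3&:=D_1+D_2+x^2+y^2-3xy\ge0.
\end{aligned}$$
For the last count, the pairs of linear maps of ranks $(x,y)$ depend on $x(p+p'-x)+y(q+q'-y)$ parameters, and each pair imposes $3(yp+xq'-xy)$ independent linear conditions on $(X,Y)$.

By duality we may assume $y\le x$. The first inequality gives $p'-x\ge2(q'-y)$, so
$$0.98\,x\le0.98\,p'\le2q'-p'\le2y-x\le x.$$
Thus $y\ge0.99x$ and $p'\le1.03x$. The second inequality now gives $q-y\ge1.9(p-x)$, whence $q\le1.04x$. Therefore
$$D_3\le0.03x^2+0.05x^2+(x-y)^2-xy<0,$$
a contradiction. ∎

*Proof of Theorem 0.1.* Number the vertices of $\Gamma$ as $1,\dots,k$, so that every arrow $s\to t$ has $s<t$. In (4) take $a=100n+k$ and $b=102n$. Set $e_t=a-t$.

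*The modules attached to the vertices.* For bundles with root sequences (4), the relevant twists are the integers $j$ with $-b<j<a$ other than $-2,\dots,-n$. On these, $h_{\mathcal B}(j)/h_{\mathcal A}(j)$ is proportional to the increasing function $(j+b)/(a-j)$.

For each $t$, choose the ratio of the ranks so that $h_{\mathcal B}(e_t)=h_{\mathcal A}(e_t)$. Theorem 0.3 and (5) give a homomorphism $B_t\to A_t$ whose connecting maps are
$$\text{injective for }j\le e_t,\qquad\text{surjective for }j\ge e_t.\tag{6}$$
In particular $B_t\to A_t$ is injective. Let $Z_t$ be its cokernel. Since $\mathcal K(Z_t)(e_t)$ has Euler characteristic zero, the dimension vector of $Z_t$ is proportional to $(e_t+n+1,e_t+1)$. That of $B_t$ is proportional to $(b-n-1,b-1)$. Both are balanced.

The pairs $B_t\subset A_t$ of given dimensions form an affine space of block triangular matrices, whose diagonal blocks $B_t$ and $Z_t$ vary independently. Condition (6) is open. By (D), so is the condition that $\mathcal K(A_t)$ and $\mathcal K(B_t)[1]$ be supernatural bundles with roots (4). We may therefore take all these pairs to be general. Kac's theorem and Lemma 4.1 give
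$$\operatorname{End}B_t=K,\qquad\operatorname{Hom}(B_s,B_t)=0\ \ (s\ne t),\qquad\operatorname{Hom}(B_s,Z_t)=0\ \ (\text{all }s,t).\tag{7}$$

For balanced dimension vectors $(p,q)$ and $(p',q')$, the dimension of $\operatorname{Ext}^1$ is at least $(n+1)pq'-pp'-qq'>0$. By taking multiples before choosing general pairs, we can thus make every $\operatorname{Ext}^1(B_s,B_t)$ as large as we wish.

*The modules attached to a representation.* For each arrow $\alpha:s\to t$ choose an $(n+1)$-tuple $\xi_\alpha$ of maps $(B_s)_0\to(B_t)_1$. Choose them so that arrows with the same endpoints give independent classes in $\operatorname{Ext}^1(B_s,B_t)$. Extend each $\xi_\alpha$ to a tuple of maps $(A_s)_0\to(B_t)_1\subset(A_t)_1$.

For a representation $M$ of $\Gamma$, put
$$B(M)=\bigoplus_tB_t\otimes M_t,\qquad A(M)=\bigoplus_tA_t\otimes M_t,$$
adding $\sum_\alpha\xi_\alpha\otimes M_\alpha$ to the structure maps of each direct sum. These are exact functors, and $B(M)\subset A(M)$ with quotient a sum of copies of the $Z_t$. The bundles
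$$\mathcal A=\mathcal K(A(N)),\qquad\mathcal B=\mathcal K(B(M))[1]$$
are iterated extensions of supernatural bundles with a common root sequence, so they are supernatural. Their tables depend only on the dimension vectors.

On simple representations, the functor $B$ is bijective on $\operatorname{Hom}$ and injective on $\operatorname{Ext}^1$. Induction on length and the five lemma extend both statements to all representations. This is Ringel's method of simplification [R]. Together with (5) and (7), it gives
$$\operatorname{Ext}^1(\mathcal B^m,\mathcal A^m)=\operatorname{Hom}(B(M^m),A(N^m))=\operatorname{Hom}(B(M^m),B(N^m))=\operatorname{Hom}(M^m,N^m).$$

*The ranks.* Let $\psi:M^m\to N^m$ have image $I$. The corresponding map factors as
$$B(M^m)\twoheadrightarrow B(I)\subset A(I)\hookrightarrow A(N^m).$$
Fix a relevant twist $j$. Cohomology in that twist is exact on supernatural bundles with a fixed root sequence. Hence the connecting map has the same rank as the map induced by $B(I)\subset A(I)$.

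The vertices with $e_t\le j$ support a subrepresentation $I'\subset I$. By (6), the induced map is surjective for $I'$ and injective for $I/I'$. The rank for $I$ is consequently the sum of these two ranks. It equals
$$\sum_t(\operatorname{rank}\psi_t)\,\rho_t(j),$$
where $\rho_t(j)$ is the rank of the connecting map of $B_t\subset A_t$.

On $-1\le j\le a$, the function $\rho_t(j)/\bigl((j+2)\cdots(j+n)\bigr)$ is piecewise linear, with a single break at $e_t$. The $e_t$ are distinct, so the $\rho_t$ are linearly independent. The normalized table of the extension is therefore an injective affine function of $(\operatorname{rank}\psi_t/m)_t$. ∎

## 5. Sets of Tables That Are Not Polytopes

**Lemma 5.1.** *Let $L_1,\dots,L_k$ be matrices of linear forms in $d$ variables. There are representations $M,N$ of an acyclic quiver such that, for every $m$, a fixed coordinate projection carries $R_m(M,N)$ onto*
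$$\{\tfrac1m(\operatorname{rank}L_1(X),\dots,\operatorname{rank}L_k(X)):X\in\operatorname{Mat}_m(K)^d\}.$$

*Proof.* Begin with a vertex $0$ having $M_0=K^d$ and $N_0=K$, so that $\psi_0$ is a row of $d$ variables. Add vertices $t=1,\dots,k$, where $M_t$ and $N_t$ are the source and target of $L_t$.

For each entry $(p,q)$ of each $L_t$, with coefficient vector $\lambda\in K^d$, add two vertices $y,z$ with
$$M_y=M_z=N_z=K,\qquad N_y=N_t.$$
Add three arrows, acting on $M$ and $N$ by the following pairs of maps, where the $\mathbf e_p,\mathbf e_q$ are basis vectors:
$$y\to t:\ (\mathbf e_q,\mathrm{id}),\qquad y\to z:\ (\mathrm{id},\mathbf e_p^*),\qquad z\to0:\ (\lambda,\mathrm{id}).$$
The equations for a homomorphism determine $\psi_y$ and $\psi_z$, and say that the $(p,q)$ entry of $\psi_t$ is $\psi_0\lambda$. Thus $\psi_0$ is arbitrary and $\psi_t=L_t(\psi_0)$. Tensoring with $\operatorname{Mat}_m(K)$ gives the statement for all $m$. ∎

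The next estimate does not require the two matrices to commute.

**Lemma 5.2.** *Let $x,y$ be endomorphisms of an $m$-dimensional space $V$, and set*
$$\alpha=\operatorname{codim}(xV+yV),\qquad \beta=\dim(\ker x\cap\ker y),\qquad \kappa=\operatorname{rank}[x,y].$$
*Then $\beta\le4^k(\alpha+\kappa)+m/k$ for every $k\ge1$.*

*Proof.* We have $\operatorname{rank}[x^i,y]\le i\kappa$. Hence $x^iV$ lies in the sum of $x^{i+1}V+yV$ and a space of dimension at most $\alpha+i\kappa$. It follows that
$$\operatorname{codim}(x^lV+yV)\le l\alpha+l^2\kappa.$$

Let $W=\ker x^l$. The codimension of $W+x^lV$ is
$$d_l:=\dim\ker x^{2l}-\dim\ker x^l.$$
Thus $yV$ lies in the sum of $yW+x^lV$ and a space of dimension at most $d_l+l\kappa$. On the other hand $\dim yW\le\dim W-\beta$, so $\operatorname{codim}(x^lV+yW)\ge\beta$. Combining these estimates gives
$$\beta\le2l^2(\alpha+\kappa)+d_l.$$
The numbers $d_l$ for $l=1,2,4,\dots,2^{k-1}$ have sum at most $m$, so one of them is at most $m/k$. ∎

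*Proof of Corollary 0.2.* (1) Take the quiver $1\to2$, and let $M=N$ have dimension vector $(1,1)$. If the arrow is nonzero, the convex hull of $R_m(M,N)$ is a segment for every $m$. If the arrow is zero, it is a square. Apply Theorem 0.1.

(2) Apply Lemma 5.1 and Theorem 0.1 to
$$L_1=(z),\qquad L_2=(x\ \ y),\qquad L_3=\begin{pmatrix}x\\y\end{pmatrix},\qquad L_4=\begin{pmatrix}z&0&y\\0&z&x\\x&-y&0\end{pmatrix}.$$
For $m\times m$ matrices $x,y,z$, put
$$\zeta=m-\operatorname{rank}L_1,\qquad\alpha=m-\operatorname{rank}L_2,\qquad\beta=m-\operatorname{rank}L_3,$$
$$w=\alpha+\operatorname{rank}L_4-2m+2\zeta.$$
Then $w/m$ and $\beta/m$ are affine functions on $\Sigma(\mathcal A,\mathcal B)$.

We can make $z$ invertible by a change of rank $\zeta$. This changes the rank of $L_4$ by at most $2\zeta$. Multiplying all three matrices on the left by the inverse of the new $z$ changes none of the ranks, and makes $z=1$. For these normalized matrices, $\operatorname{rank}L_4=2m+\kappa$ with $\kappa=\operatorname{rank}[x,y]$. Thus $w\ge\alpha+\kappa\ge0$, and Lemma 5.2 gives
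$$0\le\frac\beta m\le4^k\,\frac wm+\frac1k\qquad\text{for all }k.$$

On the closure of $\Sigma(\mathcal A,\mathcal B)$, the function $\beta/m$ therefore vanishes wherever $w/m$ does. If the closure were a polytope, inspection of its finitely many vertices would give a constant $C$ with $\beta\le Cw$ throughout. But take $z=1$, and let $x,y$ act by multiplication on $K[x,y]/(x,y)^l$. Then $w=1$ and $\beta=l$, a contradiction for $l>C$.

(3) Bridson and Wilton [BW] proved that no algorithm decides whether a finitely presented group has a nontrivial finite quotient. By Malcev's theorem that finitely generated linear groups are residually finite, such a quotient exists if and only if the group has a nontrivial finite-dimensional representation over $K$.

Adding generators, we may assume that every relation has the form $x_px_q=x_s$. Introduce one more variable $z$. A nontrivial representation of dimension $m$ exists exactly when there are $m\times m$ matrices satisfying
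$$\operatorname{rank}z=\operatorname{rank}x_p=m,\qquad\operatorname{rank}\begin{pmatrix}z&x_q\\x_p&x_s\end{pmatrix}=m,\qquad\sum_p\operatorname{rank}(x_p-z)>0,$$
for all generators and all relations. The representation is given by the matrices $z^{-1}x_p$. Lemma 5.1 and Theorem 0.1 translate these conditions into a rational linear system on $\Sigma(\mathcal A,\mathcal B)$.

It remains to see that the translation is effective. The pairs $B_t\subset A_t$ of §4 are subject to finitely many conditions, each decidable over $\overline{\mathbb Q}$ by linear algebra or the Nullstellensatz. Such pairs exist, so an enumeration finds them. The rest of the construction is linear algebra. ∎

## References

[AC] C. Anghel and F. Chindea. Boij–Söderberg and Harder–Narasimhan polygons of vector bundles on projective space. arXiv:2611.15790.

[BEKS] C. Berkesch, D. Erman, M. Kummini and S. V. Sam. Poset structures in Boij–Söderberg theory. *Int. Math. Res. Not.* (2012) 5132–5160.

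[BW] M. Bridson and H. Wilton. The triviality problem for profinite completions. *Invent. Math.* 202 (2015) 839–874.

[ES] D. Eisenbud and F.-O. Schreyer. Betti numbers of graded modules and cohomology of vector bundles. *J. Amer. Math. Soc.* 22 (2009) 859–888.

[ErS] D. Erman and S. V. Sam. Questions about Boij–Söderberg theory. arXiv:1606.01867.

[FR] M. Fortin and C. Reutenauer. Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank. *Sém. Lothar. Combin.* 52 (2004), B52f.

[IQS] G. Ivanyos, Y. Qiao and K. V. Subrahmanyam. Non-commutative Edmonds' problem and matrix semi-invariants. *Comput. Complexity* 26 (2017) 717–763.

[K] V. G. Kac. Infinite root systems, representations of graphs and invariant theory II. *J. Algebra* 78 (1982) 141–162.

[R] C. M. Ringel. Representations of K-species and bimodules. *J. Algebra* 41 (1976) 269–302.

[S] A. Schofield. General representations of quivers. *Proc. London Math. Soc.* (3) 65 (1992) 46–64.
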